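\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\mg}{\mathfrak g}
\newcommand{\mk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mn}{\mathfrak n}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mq}{\mathfrak q}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\lambda}
\newcommand{\spanT}{\langle\Theta\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short classification of the real flag manifolds with invariant almost complex structures}
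\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Freitas, del Barco and San Martin, of the flag manifolds of split real simple Lie algebras that carry invariant almost complex or complex structures. Existence is decided by a parity count on roots, with no decomposition of the isotropy representation into irreducibles. A single trace identity excludes integrability outside type $C_l$. The proof also corrects the original list of complex examples: the maximal flag of $C_l$, $l$ even, must be added to it.
\end{abstract}

\section{Introduction}

Let $\mg$ be the split real form of a complex simple Lie algebra and let $G$ be its group of inner automorphisms. Each proper subset $\Theta$ of the simple roots defines a parabolic subgroup $P_\Theta$ and a real flag manifold $\F_\Theta=G/P_\Theta$, called maximal if $\Theta=\emptyset$ and intermediate otherwise. A maximal compact subgroup $K$ is still transitive on $\F_\Theta$, with isotropy $K_\Theta=K\cap P_\Theta$. The purpose of this paper is to determine, as directly as possible, when $\F_\Theta$ has a $K$-invariant almost complex structure and when it has an integrable one.

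Invariant structures on complex flag manifolds are a classical subject, see Borel \cite{bor} and San Martin--Negreiros \cite{SN}. The same is true of invariant complex structures on homogeneous spaces of compact groups, studied by Samelson \cite{sam}, Wang \cite{wang} and Tits \cite{tits}. Recent accounts are \cite{NW} and \cite{lau}.

In the real case, Patr\~ao and San Martin \cite{PS} decomposed the isotropy representations of all the flags $\F_\Theta$. Starting from those decompositions, Freitas, del Barco and San Martin \cite{FBS} found the invariant almost complex structures flag by flag, and tested each family with a separate computation of the Nijenhuis tensor. Their work was continued in \cite{VV} and \cite{FGO}. We prove their two main theorems without using the results of \cite{PS} or \cite{FBS}.

In type $C_l$, with simple roots $\alpha_i=\la_i-\la_{i+1}$ for $i<l$ and $\alpha_l=2\la_l$, put
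\[
\Theta_d=\{\alpha_d,\ldots,\alpha_l\},\qquad 1<d\le l+1,
\]
so that $\Theta_l=\{2\la_l\}$ and $\Theta_{l+1}=\emptyset$. The first result is \cite[Theorem 1.1]{FBS}.

\begin{theorem}\label{teo1}
The real flag manifolds $\F_\Theta$ carrying a $K$-invariant almost complex structure are exactly the following:
\begin{itemize}
\item the maximal flags of $A_3$, $B_2$, $G_2$, $C_l$ with $l$ even, and $D_l$ with $l\ge4$;
\item the flag of $B_3$ with $\Theta=\{\la_1-\la_2,\la_2-\la_3\}$;
\item the flags of $C_l$ with $\Theta=\Theta_d$, where $d$ is odd and $1<d\le l$;
\item the three flags of $D_4$ for which $\Theta$ consists of two of the roots $\la_1-\la_2$, $\la_3-\la_4$, $\la_3+\la_4$.
\end{itemize}
\end{theorem}

The second result concerns integrability.

\begin{theorem}\label{teo2}
The real flag manifolds $\F_\Theta$ carrying a $K$-invariant complex structure are exactly the flags of $C_l$ with $\Theta=\Theta_d$, where $d$ is odd and $1<d\le l+1$.
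\end{theorem}

This is \cite[Theorem 1.2]{FBS} with one necessary correction. The value $d=l+1$ gives the maximal flag of $C_l$ for $l$ even, including $B_2=C_2$. According to \cite[Proposition 3.1]{FBS} these flags have no invariant complex structure, but we construct one in Lemma \ref{constr}. Remark \ref{error} explains the discrepancy.

Our proofs rest on the finite group $M=K_\emptyset$, which lies in every $K_\Theta$. An invariant almost complex structure forces each character of $M$ to occur in the tangent space with even multiplicity. This condition is also the starting point of \cite{FBS}. Applied to a single root, it leaves only the types $B_3$, $C_l$, $D_l$ and $G_2$. A few more roots, and one element of the isotropy algebra in type $D_l$, then determine $\Theta$. On the other hand, an invariant complex structure forces $M$ to fix a nonzero vector in the Lie algebra of $K$, and this happens only in type $C_l$. There we write the flags as quotients of $GL(l,\CC)$ by closed complex subgroups. No Nijenhuis tensor has to be computed.

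Section 2 contains the two obstructions and the description of the characters of $M$. Maximal flags are treated in Section 3 and intermediate flags in Section 4. Theorems \ref{teo1} and \ref{teo2} are the union of the results of these last two sections.

\section{Notation and preliminary lemmas}

The structure theory we use is found in \cite[Chapters VI and VII]{knapp}, and root systems are written in the coordinates of \cite{bou}. We adopt the identifications $A_1=C_1$, $B_2=C_2$ and $A_3=D_3$. Thus $B_l$ and $D_l$ always have $l\ge3$. In the types $B_l$, $C_l$, $D_l$ the simple roots are $\alpha_i=\la_i-\la_{i+1}$ for $i<l$, and $\alpha_l=\la_l$, $2\la_l$, $\la_{l-1}+\la_l$, respectively.

Fix an Iwasawa decomposition $\mg=\mk\oplus\ma\oplus\mn$, with roots $\Pi$, positive roots $\Pi^+$ and simple roots $\Sigma$. For $\Theta\subsetneq\Sigma$, let $\spanT$ be the set of roots in the linear span of $\Theta$. The group $K$ is connected. Its Lie algebra $\mk$ is the direct sum of the lines $\mk_\alpha=\mk\cap(\mg_\alpha\oplus\mg_{-\alpha})$, $\alpha\in\Pi^+$, and $\F_\Theta=K/K_\Theta$ has the reductive decomposition
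\[
\mk=\mk_\Theta\oplus\mm_\Theta,\qquad
\mk_\Theta=\sum_{\alpha\in\Pi^+\cap\spanT}\mk_\alpha,\qquad
\mm_\Theta=\sum_{\alpha\in\Pi^+\setminus\spanT}\mk_\alpha .
\]
A $K$-invariant almost complex structure is the same as an endomorphism $J$ of $\mm_\Theta$ that commutes with $\Ad(K_\Theta)$ and satisfies $J^2=-1$.

The group $M=K_\emptyset$ is the centralizer of $\ma$ in $K$. Since $\mg$ is split, $M$ is generated by elements $m_\gamma$, $\gamma\in\Pi$, acting on $\mg_{\pm\alpha}$, and hence on $\mk_\alpha$, by the sign $(-1)^{\langle\alpha,\gamma^\vee\rangle}$, where $\gamma^\vee=2\gamma/\langle\gamma,\gamma\rangle$ \cite[Section VII.5]{knapp}. Following \cite{PS}, we call two positive roots $M$-equivalent if $M$ acts on their lines by the same character:
\begin{equation}\label{equiv}
\alpha\sim_M\beta\iff
\langle\alpha,\gamma^\vee\rangle\equiv\langle\beta,\gamma^\vee\rangle \pmod 2
\quad\text{for all }\gamma\in\Pi .
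\end{equation}
Write $[\alpha]\subset\Pi^+$ for the class of $\alpha$, and $V_{[\alpha]}\subset\mm_\Theta$ for the sum of the $\mk_\beta$ with $\beta\in[\alpha]\setminus\spanT$. The first obstruction slightly extends \cite[Proposition 2.3]{FBS}.

\begin{lemma}\label{parity}
If $\F_\Theta$ has a $K$-invariant almost complex structure, then the space $V_{[\alpha]}\cap\ker\ad X$ has even dimension for all $\alpha\in\Pi^+$ and $X\in\mk_\Theta$. In particular,
\begin{equation}\label{P}
\text{each class $[\alpha]$ has an even number of roots outside $\spanT$.}\tag{P}
\end{equation}
When $\Theta=\emptyset$, condition \eqref{P} is also sufficient.
\end{lemma}

\begin{proof}
The spaces $V_{[\alpha]}$ are the joint eigenspaces of $M$ in $\mm_\Theta$. Since $J$ commutes with $M$ and with $\ad X$, it preserves $V_{[\alpha]}\cap\ker\ad X$, which is therefore even dimensional. Taking $X=0$ gives \eqref{P}. If $\Theta=\emptyset$, the isotropy group $M$ acts by scalars on each $V_{[\alpha]}$, so any choice of complex structures on these spaces is invariant.
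\end{proof}

The second obstruction is a small part of the picture given by the theory of Wang and Tits, and the vector $Z$ below plays the role of the Koszul vector of that theory (see \cite{kos,lau}). We prove it directly, by adapting the familiar trace argument which shows that an invariant subspace of a normal matrix has an invariant orthogonal complement.

\begin{lemma}\label{fixed}
Let $K$ be a compact connected Lie group and $H$ a proper closed subgroup. If $K/H$ has a $K$-invariant complex structure, then $\Ad(H)$ fixes a nonzero vector of $\mk$.
\end{lemma}

\begin{proof}
Suppose it does not. Then $\mk$ has trivial center, so it is semisimple. Let $\mq\subset\mk_\CC$ be the preimage of the $(-i)$-eigenspace of $J$ in $(\mk/\mh)_\CC$. It is $\Ad(H)$-invariant and $\mq\ne\overline{\mq}$, where the bar is conjugation with respect to $\mk$. By the standard criterion, integrability of $J$ means that $\mq$ is a subalgebra \cite[Chapter X, \S6]{KN}.

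Give $\mk_\CC$ the Hermitian product $-B(X,\overline Y)$, where $B$ is the Killing form. Then $\Ad(H)$ is unitary and $(\ad X)^*=-\ad\overline X$. For an orthonormal basis $X_1,\ldots,X_n$ of $\mq$ put
\[
Z=\sum_j\,[X_j,\overline{X_j}].
\]
This vector does not depend on the orthonormal basis, so it is fixed by $\Ad(H)$. As $iZ\in\mk$, our assumption gives $Z=0$. Hence the operators $T_j=\ad X_j$ satisfy $\sum_j(T_jT_j^*-T_j^*T_j)=0$. They preserve $\mq$, so with respect to $\mq\oplus\mq^\perp$ we can write
\[
T_j=\begin{pmatrix}a_j&b_j\\0&c_j\end{pmatrix}.
\]
Taking the trace of the upper left block of the last identity, we get
\[
0=\sum_j\tr\,(a_ja_j^*+b_jb_j^*-a_j^*a_j)=\sum_j\tr\,(b_jb_j^*).
\]
Thus every $b_j$ is zero, and $\ad\overline{X_j}=-T_j^*$ preserves $\mq$ as well. So $\mq$ is an ideal of $\mq+\overline\mq=\mk_\CC$. But the ideals of $\mk_\CC$ are complexifications of ideals of $\mk$, because $\mk$ is compact semisimple. This contradicts $\mq\neq\overline\mq$.
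\end{proof}

\begin{proposition}\label{onlyC}
If $\F_\Theta$ has a $K$-invariant complex structure, then $\mg$ is of type $C_l$.
\end{proposition}

\begin{proof}
By Lemma \ref{fixed}, $M\subset K_\Theta$ fixes a nonzero vector of $\mk$, so it acts trivially on some $\mk_\alpha$. That is, all the integers $\langle\alpha,\gamma^\vee\rangle$ are even. Choose a simple system containing $\alpha$. Every neighbour $\gamma$ of $\alpha$ in the Dynkin diagram has $\langle\alpha,\gamma^\vee\rangle=-2$. So either the rank is one, or $\alpha$ is a long end node attached by a double edge. The diagram is therefore $C_l$.
\end{proof}

It remains to find the $M$-equivalence classes. They were first studied in \cite{PS}, and the part we need follows quickly from \eqref{equiv}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|}
\hline
Type & Classes\\
\hline
$B_3$ & $\{\la_1,\la_2\pm\la_3\}$, $\{\la_2,\la_1\pm\la_3\}$, $\{\la_3,\la_1\pm\la_2\}$\\
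\hline
$C_l$ & $\{\la_i\pm\la_j\}$ for $i<j$, and $\{2\la_1,\ldots,2\la_l\}$\\
\hline
$D_l$, $l\ne4$ & $\{\la_i\pm\la_j\}$ for $i<j$\\
\hline
$D_4$ & $\{\la_1\pm\la_2,\la_3\pm\la_4\}$, $\{\la_1\pm\la_3,\la_2\pm\la_4\}$, $\{\la_1\pm\la_4,\la_2\pm\la_3\}$\\
\hline
$G_2$ & $\{\alpha_1,3\alpha_1+2\alpha_2\}$, $\{\alpha_2,2\alpha_1+\alpha_2\}$, $\{\alpha_1+\alpha_2,3\alpha_1+\alpha_2\}$\\
\hline
\end{tabular}
\caption{$M$-equivalence classes of positive roots}
\label{tab}
\end{table}

\begin{proposition}\label{classes}
In the types listed in Table \ref{tab}, the classes are as shown. In every other type, \eqref{P} fails for all $\Theta\subsetneq\Sigma$.
\end{proposition}

\begin{proof}
For a root $\alpha=\sum a_i\la_i$ of $B_l$, $C_l$ or $D_l$, let $I(\alpha)=\{i:a_i\text{ is odd}\}$. The congruences \eqref{equiv} for the coroots $\la_i\pm\la_j$ say that $I(\alpha)$ and $I(\beta)$ are equal or complementary in $\{1,\ldots,l\}$. The coroots $2\la_i$ of $B_l$ add no condition, while the coroots $\la_i$ of $C_l$ require $I(\alpha)=I(\beta)$. This gives the first four rows.\footnote{For $C_4$ the classes are finer than those listed in \cite{FBS}. For instance, the coroot $\la_1$ separates $\la_1-\la_2$ from $\la_3-\la_4$.} The Cartan matrix of $G_2$ is invertible modulo $2$, so two of its roots are equivalent exactly when their coefficients in $\Sigma$ agree modulo $2$. This gives the last row.

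Now let $\nu$ be the highest short root (the highest root if there is only one length). It involves every simple root, so $\nu\notin\spanT$. It suffices to show that $[\nu]=\{\nu\}$ in the remaining types.

\begin{itemize}
\item Case $B_l$, $l\ge4$. Here $\nu=\la_1$. No other positive root has $I(\beta)=\{1\}$, and no root has three or more odd coordinates.

\item Case $F_4$. Again $\nu=\la_1$. The roots are those of $B_4$ together with the roots $\frac12(\pm\la_1\pm\la_2\pm\la_3\pm\la_4)$. The coroot $2\la_1$ separates the latter from $\nu$, and the previous case deals with the former.

\item Cases $A_l$ ($l\ne1,3$) and $E_l$. Suppose $\beta\sim_M\nu$ and $\beta\ne\nu$. The integer $\langle\beta,\nu^\vee\rangle\in\{0,\pm1\}$ is even, so $\beta\perp\nu$. As all roots have the same length, the plane spanned by $\nu,\beta$ contains only the roots $\pm\nu,\pm\beta$. A simple system of the roots lying in a subspace always extends to a simple system of $\Pi$ \cite[Chapter VI, \S1.7, Proposition 24]{bou}. So we may regard $\nu$ and $\beta$ as nodes of the Dynkin diagram, and then \eqref{equiv} says that they have the same neighbours. In a tree this makes them two end nodes attached to a common node. The diagrams in question have no such pair.\qedhere
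\end{itemize}
\end{proof}

\section{$K$-invariant structures on maximal flags}

We begin with the complex structures in type $C_l$, treating at once the maximal flag and the intermediate flags needed in Section 4. The construction is that of Samelson \cite{sam} and Wang \cite{wang}, written in matrices.

\begin{lemma}\label{constr}
If $d$ is odd and $1<d\le l+1$, the flag $\F_{\Theta_d}$ of $C_l$ has a $K$-invariant complex structure.
\end{lemma}

\begin{proof}
Put $r=d-1$. Let $\mathfrak{sp}(l,\R)$ act on $\R^{2l}=\CC^l$, the symplectic form being the imaginary part of the Hermitian product. Then $K=U(l)/\{\pm1\}$, and $\F_{\Theta_d}$ is the orbit of the flag $\R^1\subset\cdots\subset\R^r$ of real isotropic subspaces. A unitary matrix fixes this flag exactly when it sends $e_j$ to $\pm e_j$ for all $j\le r$. Hence
\[
\F_{\Theta_d}=U(l)/\bigl(\{\pm1\}^r\times U(l-r)\bigr).
\]
Let $S=\{(\pm e^z,\pm e^{iz}):z\in\CC\}$, with independent signs. Since the map $z\mapsto(\log|e^z|,\log|e^{iz}|)$ is a real linear isomorphism $\CC\to\R^2$, the set $S$ is a closed complex Lie subgroup of $(\CC^*)^2$, and
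\[
U(1)^2\cap S=\{\pm1\}^2,\qquad U(1)^2\cdot S=(\CC^*)^2 .
\]
As $r$ is even, we can define the closed complex subgroup $Q\subset GL(l,\CC)$ of matrices $\left(\begin{smallmatrix}t&*\\0&*\end{smallmatrix}\right)$ in which $t$ is upper triangular of size $r$ with diagonal in $S^{r/2}$. The first equality gives $U(l)\cap Q=\{\pm1\}^r\times U(l-r)$. By the second, $U(1)^l\cdot Q$ contains all invertible upper triangular matrices, so $U(l)\cdot Q=GL(l,\CC)$ by Gram--Schmidt. Therefore $\F_{\Theta_d}$ is $U(l)$-equivariantly diffeomorphic to the complex homogeneous space $GL(l,\CC)/Q$.
\end{proof}

\begin{proposition}\label{max}
A maximal flag has a $K$-invariant almost complex structure exactly in the types $G_2$, $D_l$ ($l\ge3$) and $C_l$ with $l$ even. It has a $K$-invariant complex structure exactly in type $C_l$ with $l$ even.
\end{proposition}

\begin{proof}
By Lemma \ref{parity}, an almost complex structure exists exactly when all the classes have even size. Proposition \ref{classes} shows that this happens in the types stated. The second assertion follows from the first, Proposition \ref{onlyC}, and Lemma \ref{constr} with $d=l+1$.
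\end{proof}

\begin{remark}\label{error}
In \cite[Section 3]{FBS} the Nijenhuis tensor is evaluated with the bracket of the nilpotent algebra $\mn^-=\sum_{\alpha\in\Pi^+}\mg_{-\alpha}$. The identification of $\mn^-$ with $\mk$ is $M$-equivariant, but it does not preserve brackets. That computation thus tests a left invariant structure on the nilpotent group, not the $K$-invariant structure on $K/M$. The smallest counterexample, the maximal flag of $C_2$, can be checked by hand. In $\mk_\CC=\mathfrak{gl}(2,\CC)$ the span $\mq$ of $\diag(1,i)$ and the matrix unit $E_{12}$ is a subalgebra. It is normalized by the diagonal group $M$, and it is complementary to $\overline\mq$, the span of $\diag(1,-i)$ and $E_{21}$.
\end{remark}

\section{$K$-invariant structures on intermediate flags}

From now on $\emptyset\ne\Theta\ne\Sigma$. By Lemma \ref{parity} and Proposition \ref{classes}, only the types in Table \ref{tab} can occur. The intermediate flags of $G_2$ have dimension $5$, so we are left with $B_3$, $C_l$ and $D_l$.

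For the types $B_l$ and $D_l$ we let $\mg$ be the orthogonal algebra of the form $|x|^2-|y|^2$ on $\R^n\oplus\R^l$, with $n=l+1$ and $n=l$, respectively. Then $K$ is covered by $SO(n)\times SO(l)$, and we may use this group in place of $K$. The vectors $(e_i,\pm e_i)$ have weights $\pm\la_i$. For $k\le l$ we denote by $L_k$ the isotropic subspace $\{(x,x):x\in\R^k\}$. The stabilizer of $L_l$ in $SO(n)\times SO(l)$ is the diagonal copy of $SO(l)$.

\subsection{Flags of $B_3$}

\begin{proposition}
An intermediate flag of $B_3$ has a $K$-invariant almost complex structure exactly when $\Theta=\{\alpha_1,\alpha_2\}$. No such structure is integrable.
\end{proposition}

\begin{proof}
Assume \eqref{P}. Since $\la_1\notin\spanT$, exactly one of the roots $\la_2-\la_3=\alpha_2$ and $\la_2+\la_3=\alpha_2+2\alpha_3$ lies in $\spanT$. Hence $\alpha_2\in\Theta$ and $\alpha_3\notin\Theta$. Then $\la_3$ and $\la_1+\la_2$ lie outside $\spanT$, so the third root $\alpha_1$ of their class belongs to $\Theta$.

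Conversely, for $\Theta=\{\alpha_1,\alpha_2\}$ the flag is the orbit of $L_3$, namely the quotient of $SO(4)\times SO(3)$ by the diagonal $SO(3)$. Its isotropy representation is $\so(4)=\so(3)\oplus\R^3\cong\R^3\oplus\R^3$, and $J(u,v)=(-v,u)$ is invariant, as observed in \cite{FBS}. The last assertion is contained in Proposition \ref{onlyC}.
\end{proof}

\subsection{Flags of $C_l$}

\begin{proposition}
An intermediate flag of $C_l$ has a $K$-invariant almost complex structure exactly when $\Theta=\Theta_d$ with $d$ odd and $1<d\le l$. In that case it has an integrable one.
\end{proposition}

\begin{proof}
Assume \eqref{P}, and let $d$ be the least index with $\alpha_d\in\Theta$. If $d<l$, then $\spanT$ also contains the other root $\la_d+\la_{d+1}$ of $[\alpha_d]$, which involves all of $\alpha_d,\ldots,\alpha_l$. So $\Theta=\{\alpha_d,\ldots,\alpha_l\}$, and this is also true if $d=l$. We have $d>1$ because $\Theta\ne\Sigma$. The roots of $[2\la_1]$ outside $\spanT$ are $2\la_1,\ldots,2\la_{d-1}$, so $d$ is odd. Lemma \ref{constr} gives the converse and the last assertion.
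\end{proof}

\subsection{Flags of $D_l$}

Here $\mk=\so(l)\oplus\so(l)$. Put $A_{ij}=E_{ij}-E_{ji}\in\so(l)$. Under the identification $\mg=\Lambda^2(\R^l\oplus\R^l)$, the root spaces of $\pm\la_i\pm\la_j$ are spanned by the vectors $(e_i,\pm e_i)\wedge(e_j,\pm e_j)$. It follows that
\begin{equation}\label{plane}
\mk_{\la_i-\la_j}\oplus\mk_{\la_i+\la_j}=\R(A_{ij},0)\oplus\R(0,A_{ij}).
\end{equation}
We shall also use the expansion
\begin{equation}\label{expand}
2\la_i=2\alpha_i+\cdots+2\alpha_{l-2}+\alpha_{l-1}+\alpha_l,\qquad i<l.
\end{equation}
When $l=4$, every permutation of $\alpha_1,\alpha_3,\alpha_4$ is induced by an automorphism of $\mg$ preserving $\mk$, $\ma$ and $\mn$ (triality). We are therefore free to permute these three roots.

\begin{proposition}
An intermediate flag of $D_l$, $l\ge3$, has a $K$-invariant almost complex structure exactly when $l=4$ and $\Theta$ consists of two of the roots $\alpha_1,\alpha_3,\alpha_4$. No such structure is integrable.
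\end{proposition}

\begin{proof}
Suppose that a structure exists. We first reduce to the case $\alpha_{l-1},\alpha_l\in\Theta$. If $l\ne4$, then by \eqref{P} the class $\{\la_i\pm\la_j\}$ of any root of $\Theta$ lies entirely in $\spanT$. So $2\la_i$ is in the span of $\Theta$, and \eqref{expand} gives $\alpha_{l-1},\alpha_l\in\Theta$. If $l=4$, one class consists of $\alpha_1,\alpha_3,\alpha_4$ and the highest root $\la_1+\la_2\notin\spanT$. By \eqref{P}, $\Theta$ contains none or exactly two of $\alpha_1,\alpha_3,\alpha_4$. In the first case $\Theta=\{\alpha_2\}$ and $\dim\F_\Theta=11$, which is impossible. So by triality we may assume $\alpha_3,\alpha_4\in\Theta$ and $\alpha_1\notin\Theta$.

Now the span of $\Theta$ contains $2\la_l=\alpha_l-\alpha_{l-1}$, and by \eqref{expand} it does not contain $\la_1$. Hence both roots $\la_1\pm\la_l$ lie outside $\spanT$, and by \eqref{plane}
\[
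W=\R(A_{1l},0)\oplus\R(0,A_{1l})\subset V_{[\la_1-\la_l]},\qquad X=(A_{l-1,l},0)\in\mk_\Theta .
\]
(Elements like $X$ are used for $l\ge5$ in \cite[Section 4.3]{FBS}.) Since $[A_{l-1,l},A_{1l}]=A_{1,l-1}\ne0$, the space $W\cap\ker\ad X$ is a line. By Lemma \ref{parity}, $V_{[\la_1-\la_l]}$ must be larger than $W$. Table \ref{tab} then shows that $l=4$ and that one of the roots $\la_2-\la_3=\alpha_2$ and $\la_2+\la_3=\alpha_2+\alpha_3+\alpha_4$ lies outside $\spanT$. Thus $\alpha_2\notin\Theta$, and $\Theta=\{\alpha_3,\alpha_4\}$.

For the converse it suffices, again by triality, to take $\Theta=\{\alpha_1,\alpha_3\}$. The flag is then the orbit of $L_2\subset L_4$, whose stabilizer in $SO(4)\times SO(4)$ is the diagonal copy of $H=S(O(2)\times O(2))$. If $\so(4)=\mh\oplus U$ is an $H$-invariant splitting, the isotropy representation is $\mh\oplus U\oplus U$. An element $(g_1,g_2)\in H$ acts on the plane $\mh=\so(2)\oplus\so(2)$ as the scalar $\det g_1=\det g_2$. So any complex structure on $\mh$, together with $(u,v)\mapsto(-v,u)$ on $U\oplus U$, is invariant. The last assertion is contained in Proposition \ref{onlyC}.
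\end{proof}

\end{document}
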